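\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\QCT}{\mathscr{QCT}^*}
\DeclareMathOperator{\diam}{diam}

\title[Universal quasiconformal trees: a short proof]{A short proof of the existence of universal quasiconformal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L05; Secondary 30L10, 28A80}
\keywords{Quasiconformal tree, quasisymmetric embedding, universal space, self-similar tree}

\begin{document}

\begin{abstract}
Quasiconformal trees are the compact metric trees that are doubling and of bounded turning. Chrontsios-Garitsis, Ioannidis, and Vellis proved that among those with uniformly separated branch points and valence at most $n$, there is a geodesic self-similar tree containing a quasisymmetric copy of all the others. We give a short proof of their theorem in full. The embedding is read off from one rule for cutting a tree into pieces. No uniformization theorem is assumed, and the given tree is never enlarged.
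\end{abstract}

\maketitle

\section{Introduction}

A member of a class of metric spaces is \emph{universal} if it contains a copy of every member of the class. When copies are taken up to homeomorphism, the classical examples are the Cantor set, the Menger curve, and Wa\.zewski's dendrite. The last is universal for \emph{metric trees}, that is, for compact, connected, locally connected metric spaces with more than one point and no simple closed curve \cite[Chapter X]{Nad92}.

To obtain quasisymmetric copies, one needs geometric hypotheses. A metric tree $(T,d)$ is \emph{quasiconformal} if, for some constant $L$,
\begin{itemize}
\item every ball is covered by $L$ balls of half the radius (\emph{doubling}), and
\item the arc between any $x,y\in T$ has diameter at most $Ld(x,y)$ (\emph{bounded turning}).
\end{itemize}
Such trees occur as Julia sets \cite{CJY94} and as complements of John domains \cite{NV91}. Kinneberg \cite{Kin17} found their conformal dimension, and Bonk and Meyer \cite{BM20} showed that each is quasisymmetric to a geodesic tree, extending the theorem of Tukia and V\"ais\"al\"a on arcs \cite{TV80}. Two standard examples are the \emph{continuum self-similar tree} (CSST) of \cite{BT21}, which is the attractor of the maps
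\begin{equation}\label{eq:CSST}
z\mapsto \tfrac12(z-1),\qquad z\mapsto\tfrac12(\bar z+1),\qquad z\mapsto\tfrac{\ii}{2}(\bar z+1),
\end{equation}
and the \emph{Vicsek fractal} $\V$, which is the attractor of the five maps
\begin{equation}\label{eq:Vicsek}
z\mapsto\tfrac13(z+2e),\qquad e\in\{0,\pm1\pm\ii\}.
\end{equation}

The \emph{branches} at a point $p\in T$ are the components of $T\setminus\{p\}$. Their number is the \emph{valence} of $p$, and $p$ is a \emph{branch point} if there are at least three. The \emph{height} $H(p)$ is then the diameter of the third largest branch. At all other points we put $H(p)=0$. A bound on the valence is not enough for a universal tree to exist \cite[Theorem 1.1]{CGIV}, so one adds the following condition from \cite{BM22}.

\begin{definition}[Uniform branch separation]
A metric tree has \emph{uniformly separated branch points} if there is $C\geq1$ such that
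\begin{equation}\label{eq:sep}
\min\{H(p),H(q)\}\leq C\,d(p,q)\qquad\text{whenever } p\neq q.
\end{equation}
\end{definition}

Let $\QCT(n)$ be the class of quasiconformal trees with this property in which all valences are at most $n$. Answering questions of Bonk and Meyer \cite{BM22}, Chrontsios-Garitsis, Ioannidis, and Vellis proved the following.

\begin{thm}[{\cite[Theorem 1.3]{CGIV}}]\label{thm:main}
Let $\epsilon>0$. There are metric trees $\T^2\subset\T^3\subset\cdots$, each of them geodesic, self-similar, and Ahlfors regular, for which the following hold.
\begin{enumerate}[(i)]
\item Every $\T^n$ is quasisymmetric to a quasiconvex planar tree. The tree $\T^2$ is isometric to $[0,1]$, while $\T^3$ and $\T^4$ are quasisymmetric to the CSST and to $\V$, respectively.
\item The trees $\T^n$ have a Gromov--Hausdorff limit $\T^\infty$, which is a geodesic tree of Hausdorff dimension at most $1+\epsilon$.
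\item For $n\geq3$, the tree $\T^n$ lies in $\QCT(n)$, and every tree in $\QCT(n)$ embeds quasisymmetrically into it.
\end{enumerate}
\end{thm}

Eriksson-Bique and Garg \cite{EBG26} have since shown that the bi-Lipschitz analogue of (iii) fails. Ioannidis and Vellis \cite{IV26} have shown that a planar tree in $\QCT(n)$ can be made quasiconvex by a quasiconformal map of the plane.

The proof of (iii) in \cite{CGIV} first makes the given tree geodesic by the main theorem of \cite{BM20}. It then enlarges the tree by three gluing constructions, and finally applies an extension of the main theorem of \cite{BM22}. The purpose of this paper is to prove Theorem \ref{thm:main} without any of these steps.

The idea is as follows. One point cuts $\T^n$ into $n$ copies of itself, so the points of $\T^n$ are addressed by words in $n$ letters. We cut a given tree $T$ in the same way, one point at a time. The main difficulty is that the pieces on the different sides of a cut point must shrink at the same rate. To arrange this, we round the length of a piece down to a power $r$ of a small number $\lambda$, and cut at a distance between $r/4$ and $3r/4$ from its older boundary point. The next rounded length at that boundary point is then exactly $\lambda r$, so errors do not accumulate. The one exception is that an unusually high branch point is cut at once. Nothing has to be glued to $T$: a missing branch leaves a letter unused, and a short branch receives a longer word.

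For the following trees, considered in \cite{BM22,CGIV}, the same rule uses every word.

\begin{definition}[Uniformly $n$-branching trees]
Let $n\geq3$. A tree $T\in\QCT(n)$ is \emph{uniformly $n$-branching} if there is $D\geq1$ such that every branch point $p$ has $n$ branches, each of diameter at least $H(p)/D$, and the arc between any $x,y\in T$ contains a point of height at least $d(x,y)/D$.
\end{definition}

We therefore also obtain the difficult direction of \cite[Theorem 1.4]{BM22} (for $n=3$) and of \cite[Theorem 1.9]{CGIV}. It is needed here only for the Vicsek fractal.

\begin{thm}\label{thm:unif}
Every uniformly $n$-branching tree is quasisymmetric to $\T^n$.
\end{thm}

Several ingredients come from earlier work. Cutting at one point at a time, and labeling the pieces by means of signed boundary points, is the topological method of Bonk and Tran \cite{BT21}. Our test for quasisymmetry is a symbolic form of the quasi-visual approximations of \cite[Section 2]{BM22}; see also \cite{Kig20,BF23}. Matching the rates at cut points is already central in \cite{BM22}, where it is done with auxiliary homeomorphisms. Lemma \ref{lem:safe} is an easier relative of \cite[Proposition 3.1]{BM20}. Planar models inside a rhombus appear in \cite[Section 10]{CGIV} and \cite{IV26}, and Lemma \ref{lem:planar} follows arguments familiar from \cite{BT21,STV17}. What we add is the cutting rule, the treatment of short branches, and the use of the planar models as the definition of $\T^n$.

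\subsection*{Outline of the paper}
Section \ref{sec:prelim} lists the results that we quote and gives the test for quasisymmetry. The trees $\T^n$ are built in Section \ref{sec:construction}. Section \ref{sec:embed} contains the cutting argument, and Section \ref{sec:Vicsek} treats the Vicsek fractal. The two theorems are deduced in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

We write $s\lesssim t$ if $s\leq Lt$ for a constant $L$ that may depend on the spaces and parameters at hand, but not on the points, words, or pieces involved. We write $s\simeq t$ if $s\lesssim t\lesssim s$.

\subsection{Metric trees and self-similar sets}
In a tree, $[x,y]$ is the unique arc from $x$ to $y$, and $(x,y)=[x,y]\setminus\{x,y\}$. Each branch at $p$ is open with boundary $\{p\}$, and two points $x,y\neq p$ lie in different branches exactly when $p\in[x,y]$ \cite[Lemma 3.2]{BT21}. Hence a subset of a tree is connected if and only if it contains the arc between any two of its points.

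A space is \emph{quasiconvex} if any $x,y$ are joined by a path of length $\lesssim d(x,y)$. It is \emph{Ahlfors regular} if, for some $s>0$ and some measure, balls of radius $r$ less than the diameter have measure $\simeq r^s$. A compact space is \emph{self-similar} if it is the union of its images under finitely many contracting similarities $\psi_j$ that satisfy the \emph{open set condition}: for some nonempty open set $O$, the sets $\psi_j(O)$ are disjoint subsets of $O$. We quote three facts.
\begin{enumerate}
\item[(F1)] Finitely many contracting similarities $\psi_j$ of $\mathbb C$ have a unique attractor, that is, a nonempty compact set $K=\bigcup_j\psi_j(K)$. If they satisfy the open set condition in $\mathbb C$, then $K$ is Ahlfors regular \cite{Hut81}, \cite[Theorem 4.14]{Mat95}.
\item[(F2)] The completion of an $\R$-tree (a geodesic space with no simple closed curve) is an $\R$-tree \cite[Chapter 2]{Chi01}.
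\item[(F3)] The Vicsek fractal is a quasiconformal tree \cite[Section 6.2]{DV22}.
\end{enumerate}

\subsection{Quasisymmetric maps and codings}
An injection $f:(X,d)\to(X',d')$ is a \emph{quasisymmetric embedding} if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
\frac{d'(f(x),f(y))}{d'(f(x),f(z))}\leq\eta\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever }x\neq z.
\]
Such a map is a homeomorphism onto its image, and inverses and compositions are again quasisymmetric \cite{TV80}. If $f$ is onto, we say that $X$ is \emph{quasisymmetric to} $X'$.

Words have letters in $\N$, and $A_n=\{1,\dots,n\}$. We write $|w|$ for the length of a finite word, $\omega(k)$ for the prefix of $\omega$ of length $k$, and $s^{(k)}$ for the letter $s$ repeated $k\leq\infty$ times. Put $\sigma(1)=2$ and $\sigma(i)=1$ for $i\geq2$. The central point of $\T^n$ will have the addresses $i\sigma(i)^{(\infty)}$, $i\in A_n$. For an infinite word $\xi$ with first letter $i$, let
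\[
\tau(\xi)=\sup\{k\geq0:\ \xi\text{ begins with }i\sigma(i)^{(k)}\}.
\]
Given infinite words $\omega=w\xi$ and $\omega'=w\xi'$, where $\xi,\xi'$ have different first letters, let
\[
m(\omega,\omega')=|w|+1+\min\{\tau(\xi),\tau(\xi')\}.
\]
Put also $m(\omega,\omega)=\infty$.

\begin{definition}
A \emph{coding} of a metric space $(X,d)$ by a set $\Omega$ of infinite words consists of a surjection $\pi:\Omega\to X$ and a positive function $\Delta$ on the finite prefixes of words in $\Omega$ such that
\begin{enumerate}
\item[(C1)] $\kappa^{|u|}\Delta(w)\lesssim\Delta(wu)\lesssim\theta^{|u|}\Delta(w)$ for some constants $0<\kappa\leq\theta<1$;
\item[(C2)] $d(\pi(\omega),\pi(\omega'))\simeq\Delta(\omega(m))$, where $m=m(\omega,\omega')$ and the right side is read as $0$ if $m=\infty$.
\end{enumerate}
The words in $\pi^{-1}(x)$ are the \emph{addresses} of $x$.
\end{definition}

\begin{lem}\label{lem:transfer}
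Let $(\pi,\Delta)$ and $(\pi',\Delta')$ be codings of $X$ and $X'$ by sets $\Omega\subset\Omega'$. Then $f(\pi(\omega))=\pi'(\omega)$ defines a quasisymmetric embedding $f:X\to X'$, which is onto if $\Omega=\Omega'$.
\end{lem}

\begin{proof}
In either space, two words address the same point exactly when $m=\infty$. So $f$ is well defined and injective, and it is onto if $\Omega=\Omega'$. We may use the same $\kappa,\theta$ for both codings. Write $\theta=\kappa^\beta$. Let $x,y,z\in X$ have addresses $\omega,\omega',\omega''$, where $y,z\neq x$, and put $k=m(\omega,\omega')-m(\omega,\omega'')$. Let $t=d(x,y)/d(x,z)$, and let $t'$ be the corresponding ratio for the images. By (C1) and (C2), both $t$ and $t'$ lie between $\kappa^k$ and $\theta^k$, up to constant factors. Hence $t'\lesssim\max\{t^\beta,t^{1/\beta}\}$.
\end{proof}

\section{Construction of the trees $\T^n$}\label{sec:construction}

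This section establishes the properties of the model trees.

\begin{prop}\label{prop:model}
Let $\epsilon>0$. There are geodesic, self-similar, Ahlfors regular trees $\T^2\subset\T^3\subset\cdots$ that satisfy Theorem \ref{thm:main}(ii). Each $\T^n$ lies in $\QCT(n)$, has a coding by $A_n^\N$, and is bi-Lipschitz equivalent to a quasiconvex planar tree. The tree $\T^2$ is isometric to $[0,1]$.
\end{prop}

\subsection{Planar trees}
Let $n\geq2$. Suppose that $\psi_1,\dots,\psi_n$ are contracting similarities of $\mathbb C$ and $R$ is a compact convex polygon with
\begin{equation}\label{eq:IFS}
\begin{gathered}
\psi_1(t)=\tfrac12(t-1),\quad\psi_2(t)=\tfrac12(t+1)\quad(t\in\R),\qquad\psi_j(-1)=0\quad(j\geq2),\\
\psi_i(R)\subset R,\qquad\psi_i(R)\cap\psi_j(R)=\{0\}\quad(i\neq j).
\end{gathered}
\end{equation}
The attractor $K$ satisfies $[-1,1]\subset K\subset R$. For $w=i_1\cdots i_k$, let $\psi_w=\psi_{i_1}\circ\dots\circ\psi_{i_k}$ and let $\Delta(w)$ be its ratio. We call $K_w=\psi_w(K)$ a \emph{cell} of level $k$. It contains the segment $I_w=\psi_w([-1,1])$. For $\omega\in A_n^\N$, let $\pi(\omega)$ be the point of $\bigcap_kK_{\omega(k)}$.

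\begin{lem}\label{lem:planar}
The pair $(\pi,\Delta)$ is a coding of $K$ by $A_n^\N$, and $K$ is a quasiconvex tree.
\end{lem}

\begin{proof}
Condition (C1) is clear. For $s\in\{1,2\}$, the point $\pi(s^{(\infty)})\in\{-1,1\}$ lies in $K_s$ and in no other $K_j$. So if $\zeta$ begins with exactly $k$ letters $s$, then $|\pi(\zeta)-\pi(s^{(\infty)})|\simeq2^{-k}$. Since $\pi(i\sigma(i)^{(\infty)})=0$, this gives $|\pi(\xi)|\simeq2^{-\tau(\xi)}$ for all $\xi$. Two convex polygons that meet only at $0$ generate closed cones that meet only at $0$. Thus $|x-y|\simeq|x|+|y|$ for $x\in K_i$ and $y\in K_j$ with $i\neq j$. If $\omega=w\xi$ and $\omega'=w\xi'$ are as in the definition of $m=m(\omega,\omega')$, we get
\[
|\pi(\omega)-\pi(\omega')|\simeq\Delta(w)\bigl(2^{-\tau(\xi)}+2^{-\tau(\xi')}\bigr)\simeq\Delta(\omega(m)),
\]
which is (C2).

The segments $I_v$ and $I_{vi}$ always share the point $\psi_v(0)$. If $\omega$ begins with $v$, we may therefore follow the segments $I_{\omega(k)}$ from any point of $I_v$ to $\pi(\omega)$, along a path of length at most
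\begin{equation}\label{eq:path}
2\sum_{k\geq|v|}\Delta(\omega(k))\lesssim\Delta(v).
\end{equation}
For $\omega,\omega'$ as above with $m<\infty$, the cells $K_{\omega(m)}$ and $K_{\omega'(m)}$ both contain $\psi_w(0)$. So \eqref{eq:path} and (C2) show that $K$ is quasiconvex, and hence connected and locally connected.

Suppose that $\Gamma\subset K$ is a simple closed curve, and take a longest $w$ with $\Gamma\subset K_w$. The set $\Gamma\setminus\{\psi_w(0)\}$ is connected, and its intersections with the cells $K_{wi}$ are disjoint and relatively closed. So $\Gamma$ lies in one $K_{wi}$, a contradiction.
\end{proof}

\subsection{The geodesic trees}
Let $a_1=a_2=1/2$. Since $2\cdot2^{-1-\epsilon}<1$, we can choose $0<a_j\leq1/(6j)$ for $j\geq3$ so that $\sum_{j\geq1}a_j^{1+\epsilon}\leq1$. Given $n\geq2$, put $\gamma=1/(2n)$ and
\[
\psi_1(z)=\tfrac12(z-1),\qquad\psi_j(z)=a_je^{3(j-2)\gamma\ii}(z+1)\quad(2\leq j\leq n).
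\]
The angles depend on $n$, but the ratios do not. Let $R$ be the rhombus
\[
|\operatorname{Re}z|+|\operatorname{Im}z|/\tan\gamma\leq1.
\]
For $j\geq2$, the set $\psi_j(R)$ lies in the sector $|z|\leq2a_j$, $|\arg z-3(j-2)\gamma|\leq\gamma$. These sectors and the left half-plane, which contains $\psi_1(R)$, meet pairwise only at $0$. We have $\psi_1(R),\psi_2(R)\subset R$ by convexity. For $j\geq3$ and $z\in\psi_j(R)$,
\[
|\operatorname{Re}z|+|\operatorname{Im}z|/\tan\gamma\leq2a_j+2a_j(3j-5)\leq1.
\]
Thus \eqref{eq:IFS} holds. Define $\T^n$ to be the attractor $K$ with the metric
\[
\rho(x,y)=\tfrac12\,(\text{Euclidean length of the arc of $K$ from $x$ to $y$}).
\]
By Lemma \ref{lem:planar}, this is a geodesic tree that is bi-Lipschitz equivalent to $K$. In particular it is quasiconformal, and $(\pi,\Delta)$ is a coding of it.

\begin{lem}\label{lem:member}
The tree $\T^n$ lies in $\QCT(n)$.
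\end{lem}

\begin{proof}
By (C2), a point with more than one address has the form $\psi_w(0)$, and its addresses are the $n$ words $wi\sigma(i)^{(\infty)}$. Call $\psi_v(\pm1)$ the \emph{ends} of $K_v$. It follows that a point lies in at most $n$ cells of a given level, and that if it lies in more than one, then it is an end of each.

Let $N$ be the union of the cells of level $k$ that contain a point $p$. This is a neighborhood of $p$. It has at most $n$ boundary points, and at most two if it is a single cell. Every branch at $p$ either lies in $N$ or meets $\partial N$. Letting $k\to\infty$, we see that $p$ has valence at most $n$, and that a branch point $p$ has several addresses. So $p=\psi_w(0)$ for some $w$, and the choice $k=|w|$ gives $H(p)\leq\diam K_w\lesssim\Delta(w)$.

Let $q=\psi_v(0)$ be another branch point, with $|v|\geq|w|$. Some address of $p$ does not begin with $v$, so $[p,q]$ contains an end of $K_v$. Hence $\rho(p,q)\geq\Delta(v)/2\gtrsim H(q)$.
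\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
The maps $\psi_j$ are similarities for $\rho$ as well. The interior of $R$ gives the open set condition in $\mathbb C$, and its intersection with $K$ gives it in $\T^n$. So $\T^n$ is self-similar, and it is Ahlfors regular by (F1). For $n=2$ we have $K=[-1,1]$, so $\T^2$ is isometric to $[0,1]$.

By Lemma \ref{lem:transfer}, preserving addresses defines an embedding $f:\T^n\to\T^{n+1}$. It fixes $[-1,1]$ pointwise and intertwines the maps $\psi_j$, $j\leq n$, of the two trees. Since their ratios agree, $f$ is isometric on each $I_w$. The set $\bigcup_{|w|\leq k}I_w$ is connected, so the arc between two of its points consists of finitely many subsegments of the $I_w$, and $f$ preserves its length. These sets increase to a dense subset of $\T^n$. Hence $f$ is isometric, and we regard it as an inclusion.

Let $\T^\infty$ be the completion of $\bigcup_n\T^n$, which is an $\R$-tree by (F2). Suppose that a point of this union has an address beginning with $wj$, where $j$ is the first letter greater than $n$. By \eqref{eq:path}, its distance from $\psi_w(0)\in\T^n$ is at most $2a_j\leq1/n$. So $\T^\infty$ is within Hausdorff distance $1/n$ of $\T^n$. It is therefore compact, and it is the Gromov--Hausdorff limit of the $\T^n$.

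Each $\psi_j$ extends to a similarity of $\T^\infty$ with ratio $a_j$. The compact sets $\psi_j(\T^\infty)$ all contain $0$ and their diameters tend to zero, so their union is closed. It contains every $\T^n$, so it equals $\T^\infty$. Hence, for each $k$, the sets $\psi_w(\T^\infty)$ with $w\in\N^k$ cover $\T^\infty$. Their diameters are $\lesssim2^{-k}$, and
\[
\sum_{w\in\N^k}\bigl(\diam\psi_w(\T^\infty)\bigr)^{1+\epsilon}\lesssim\Bigl(\sum_{j\geq1}a_j^{1+\epsilon}\Bigr)^k\leq1.
\]
So the Hausdorff dimension of $\T^\infty$ is at most $1+\epsilon$.
\end{proof}

\section{Quasisymmetric embeddings}\label{sec:embed}

In view of Lemma \ref{lem:transfer}, the embedding problem reduces to the following statement.

\begin{prop}\label{prop:coding}
Every $T\in\QCT(n)$ has a coding by a subset of $A_n^\N$. If $T$ is uniformly $n$-branching, it has a coding by all of $A_n^\N$.
\end{prop}

Fix $T\in\QCT(n)$. The hypotheses and the conclusion are bi-Lipschitz invariant, so, as in \cite{BM20}, we replace the metric by the comparable metric $\diam[x,y]$. After rescaling, $\diam T=1$ and
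\begin{equation}\label{eq:mono}
d(x',y')\leq d(x,y)\qquad\text{whenever }x',y'\in[x,y].
\end{equation}
Let $C$ be the constant in \eqref{eq:sep} for this metric, and fix any $0<\lambda\leq1/(8C)$.

\subsection{Safe points}
We want to cut $T$ at points that are not too close to high branch points. Call $c\in T$ \emph{$r$-safe} if
\[
d(c,q)\geq\lambda\min\{H(q),r\}\qquad\text{for all }q\neq c.
\]
An $r$-safe point is $r'$-safe for all $r'\leq r$. Also, by \eqref{eq:sep},
\begin{equation}\label{eq:high}
\text{if }H(c)\geq C\lambda r,\text{ and in particular if }H(c)\geq r/8,\text{ then $c$ is $r$-safe.}
\end{equation}

\begin{lem}\label{lem:safe}
If $0<r\leq d(a,b)$, then there is an $r$-safe point $c\in[a,b]$ with $r/4\leq d(a,c)\leq3r/4$.
\end{lem}

\begin{proof}
Choose $x\in[a,b]$ with $d(a,x)=r/2$, so that $d(x,b)\geq r/2$. Put $h=\min\{H,r/4\}$ and $S=\{p\in T:d(p,x)\leq h(p)\}$. Then $x\in S$. By \eqref{eq:sep} and compactness, the set $\{H\geq t\}$ is finite for each $t>0$, so $h$ has a maximum on $S$.

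Let $p\in S\setminus[a,b]$, and let $p'$ be the first point of $[p,x]$ on $[a,b]$. Then $d(p',x)\leq h(p)\leq r/4$. So $a$, $b$, and $p$ lie in three different branches at $p'$, and the first two have diameter at least $r/4$. The third contains all but one of the branches at $p$, so its diameter is at least $H(p)$. Hence $h(p')\geq h(p)$ and $p'\in S$. The maximum is therefore attained at some $c\in S\cap[a,b]$, and $d(c,x)\leq r/4$.

Let $q\neq c$. If $h(q)\leq h(c)$, then $h(q)\leq Cd(c,q)$ by \eqref{eq:sep}. Otherwise $q\notin S$ and $h(c)\leq Cd(c,q)$, so
\[
h(q)<d(q,x)\leq d(q,c)+h(c)\leq2Cd(c,q).
\]
In both cases $d(c,q)\geq h(q)/(2C)\geq\lambda\min\{H(q),r\}$.
\end{proof}

\subsection{Cutting the tree}
We define \emph{pieces} recursively, starting with $T$. Each piece $U$ is a connected open set with at most two boundary points, called its \emph{poles}. We attach two points $a,b$ to $U$.
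\begin{itemize}
\item If $U=T$, take any $a,b$ with $d(a,b)=1$.
\item If $U$ has one pole, let $a$ be the pole and $b$ a point of $U$ farthest from $a$.
\item If $U$ has two poles, let $b$ be the point at which its parent was cut, and let $a$ be the other, older, pole.
\end{itemize}
Then $(a,b)\subset U$, because $U\cup\{a,b\}$ is connected. Put $\ell(U)=d(a,b)$, and let $r(U)$ be the integer power of $\lambda$ with
\[
r(U)\leq\ell(U)<r(U)/\lambda.
\]
If $U$ has two poles, call $p\in(a,b)$ \emph{tall} for $U$ if $\lambda H(p)>\ell(U)$. By \eqref{eq:sep} and \eqref{eq:mono}, there is at most one tall point.

\medskip
\noindent\textbf{The cutting rule.} \emph{If $U$ has a tall point, let $c(U)$ be that point. Otherwise, let $c(U)$ be any point satisfying the conclusion of Lemma \ref{lem:safe} for $r=r(U)$. The children of $U$ are the components of $U\setminus\{c(U)\}$.}
\medskip

The children are the sets $U\cap B$, where $B$ runs over the branches at $c(U)$, so there are at most $n$ of them. The boundary of $U\cap B$ consists of $c(U)$ and the poles of $U$ that lie in $B$. Since $c(U)$ separates $a$ from $b$, each child has one or two poles, and the recursion continues. Each pole of $U$ passes to exactly one child. A child with one pole is a whole branch at $c(U)$.

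\begin{lem}\label{lem:side}
Let $U$ have two poles $a,b$, and let $B$ be a branch at a point $p\in(a,b)$ that contains neither of them. Then $\diam B\leq8H(p)$.
\end{lem}

\begin{proof}
Since $B$ meets $U$ and misses $\partial U$, we have $B\subset U$. The children of $T$ have one pole, so $U$ has a smallest ancestor $U'$ with one pole. Let $a',b'$ be the points attached to $U'$, and let $c'=c(U')$. Then $(a,b)\subset(a',c')$, so $B$ contains neither $a'$ nor $b'$. The branch at $p$ containing $b'$ has diameter at least
\[
d(c',b')\geq\tfrac14\ell(U')\geq\tfrac18\diam U'\geq\tfrac18\diam B.
\]
The branch containing $a'$ contains $T\setminus U'$, and hence all but one of the children of $T$. Two of these children have diameter at least $1/4$. Thus three branches at $p$ have diameter at least $\frac18\diam B$.
\end{proof}

\begin{lem}\label{lem:piece}
Let $U$ be a piece.
\begin{enumerate}[(i)]
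\item The point $c(U)$ and the poles of $U$ are $r(U)$-safe.
\item Each pole of $U$ is at distance at least $\lambda r(U)$ from $c(U)$. Consequently, $\lambda r(U)\leq r(V)\leq r(U)$ for each child $V$ with two poles.
\item $\diam U\simeq r(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The point $c(U)$ is $r(U)$-safe by its choice or, if it is tall, by \eqref{eq:high}. For the poles we use induction. If the claim holds for $U$, then the poles of a child $V$ are $r(U)$-safe, which suffices if $\ell(V)\leq\ell(U)$. By \eqref{eq:mono} and the choice of $a,b$, this inequality can fail only when $U$ has two poles and $V$ has one. In that case $H(c(U))\geq\frac18\diam V\geq\frac18r(V)$ by Lemma \ref{lem:side}, and \eqref{eq:high} applies.

(ii) If $c(U)$ is not tall, its distance from $a$ and from $b$ is at least $r(U)/4$. If it is tall, then $H(c(U))\geq r(U)$, and the bound holds because the poles are $r(U)$-safe. For a child with two poles we get $\lambda r(U)\leq\ell(V)\leq\ell(U)$, and we round down.

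(iii) Clearly $\diam U\geq r(U)$. If $U$ has at most one pole, then $\diam U\leq2\ell(U)\lesssim r(U)$. Suppose that $U$ has two poles $a,b$, and let $P$ be its parent. By (ii), it is enough to show that $\diam U\lesssim\ell(P)$, and this is clear if $P$ has one pole. If $P$ has two poles, then no point $p\in(a,b)$ is tall for $P$, since $p\neq c(P)$. So $H(p)\leq\ell(P)/\lambda$ on $(a,b)$. As $U$ is the union of $(a,b)$ and the branches described in Lemma \ref{lem:side}, we get $\diam U\leq(1+16/\lambda)\ell(P)$.
\end{proof}

A \emph{chain} is a sequence of pieces $U_0\supset U_1\supset\cdots$, each a child of the one before.

\begin{lem}\label{lem:chain}
There is $\theta<1$ such that every chain satisfies
\begin{equation}\label{eq:decay}
\diam U_k\lesssim\theta^k\diam U_0.
\end{equation}
If all the pieces of the chain have a common pole, then
\begin{equation}\label{eq:rate}
\diam U_k\simeq\lambda^k\diam U_0.
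\end{equation}
\end{lem}

\begin{proof}
If $i<j$, then $c(U_i)\notin U_j$, so the arc from $c(U_j)$ to $c(U_i)$ contains a pole of $U_j$. By \eqref{eq:mono} and Lemma \ref{lem:piece}, $d(c(U_i),c(U_j))\gtrsim\diam U_j$. So if $\diam U_k\geq\frac12\diam U_0$, then $U_0$ contains $k+1$ points at mutual distances $\gtrsim\diam U_0$, and doubling bounds $k$. Diameters are thus halved within a bounded number of steps, which gives \eqref{eq:decay}.

Let $v$ be a common pole. For $k\geq1$, the piece $U_k$ has two poles, and the older one is $a=v$. By \eqref{eq:decay} and Lemma \ref{lem:piece}(iii), there is $k_0\geq1$, independent of the chain, such that $\ell(U_k)<\lambda r(U_0)$ for $k\geq k_0$. For these $k$, the piece $U_k$ has no tall point. Indeed, $v$ is $r(U_0)$-safe, so a tall point $p$ would satisfy
\[
\ell(U_k)\geq d(v,p)\geq\lambda\min\{H(p),r(U_0)\}>\ell(U_k).
\]
Hence $\ell(U_{k+1})=d(v,c(U_k))$ lies between $\frac14r(U_k)$ and $\frac34r(U_k)$, and rounding gives
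\[
r(U_{k+1})=\lambda r(U_k)\qquad\text{for }k\geq k_0.
\]
The first $k_0$ steps change $r$ by a bounded factor, by Lemma \ref{lem:piece}(ii). Now \eqref{eq:rate} follows from Lemma \ref{lem:piece}(iii).
\end{proof}

\subsection{Labeling the pieces}
We give each piece $U$ a word $w(U)$, and each of its poles a \emph{sign} in $\{1,2\}$, so that two poles of the same piece have different signs. The word $w(T)$ is empty.

Suppose that $U$ has been labeled. Give its children distinct letters of $A_n$, subject to one condition: the child that inherits a pole of sign $s$ gets the letter $s$. An inherited pole keeps its sign. In the child with letter $i$, the new pole $c(U)$ gets the sign $\sigma(i)$. Since $\sigma(s)\neq s$, the signs in each child are different. For the child $V$ with letter $i$, put
\[
w(V)=w(U)\,i\,\sigma(i)^{(\nu)},
\]
where $\nu=\nu(V)\geq0$ is an integer such that
\begin{equation}\label{eq:pad}
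\lambda^\nu\diam U\lesssim\diam V\leq\lambda^\nu\diam U,\qquad\text{and $\nu=0$ if $V$ has two poles.}
\end{equation}
If $V$ has two poles, then $\nu=0$ satisfies these inequalities by Lemma \ref{lem:piece}. Otherwise we can take the largest $\nu$ for which the upper bound holds. We call the last $\nu$ letters \emph{padding}. Let $\Delta$ be $1$ on the empty word, and put
\[
\Delta\bigl(w(U)\,i\,\sigma(i)^{(j)}\bigr)=\lambda^{j-\nu}\diam V\qquad(0\leq j\leq\nu).
\]
In particular, $\Delta(w(V))=\diam V$ for every piece $V$.

Along a chain $T=U_0\supset U_1\supset\cdots$, the words $w(U_k)$ are prefixes of an infinite word $\omega$. This word determines the chain, because siblings have distinct letters. Let $\Omega\subset A_n^\N$ be the set of words obtained in this way. By \eqref{eq:decay}, the set $\bigcap_k\overline{U_k}$ is a single point, which we call $\pi(\omega)$. The map $\pi$ is onto, because the closure of a piece is the union of the closures of its children.

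\begin{proof}[Proof of Proposition \ref{prop:coding}]
We check (C1) first. A padding letter multiplies $\Delta$ by $\lambda$. By \eqref{eq:pad}, any other letter multiplies $\Delta$ by a factor that is at most $1$ and is bounded below. This gives the lower bound. If at least half of the letters of $u$ are padding in $wu$, then $\Delta(wu)\leq\lambda^{|u|/2}\Delta(w)$. If not, the prefixes just before its other letters are the words of at least $|u|/2$ consecutive pieces of a chain, and \eqref{eq:decay} gives $\Delta(wu)\lesssim\theta^{|u|/2}\Delta(w)$.

For (C2), let $\omega\neq\omega'$ be in $\Omega$, and put $x=\pi(\omega)$, $y=\pi(\omega')$. Let $U$ be the last piece common to their chains, with $w=w(U)$ and $c=c(U)$. Then $\omega=w\xi$ and $\omega'=w\xi'$, where $\xi,\xi'$ have different first letters. Let $i$ be the first letter of $\xi$, let $s=\sigma(i)$, let $V_0$ be the child of $U$ with letter $i$, and let $\nu=\nu(V_0)$.

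Consider the chain $V_0\supset V_1\supset\cdots$ of pieces that have $c$ as a pole. For $j\geq1$, the piece $V_j$ has two poles and the letter $s$, so $w(V_j)=wis^{(\nu+j)}$. By \eqref{eq:pad} and \eqref{eq:rate},
\begin{equation}\label{eq:size}
\Delta(wis^{(k)})\simeq\lambda^k\diam U\qquad\text{for all }k\geq0.
\end{equation}
We claim that
\begin{equation}\label{eq:dist}
d(x,c)\simeq\lambda^{\tau(\xi)}\diam U.
\end{equation}
If the chain of $\omega$ contains every $V_j$, then $x=c$ and $\tau(\xi)=\infty$. Otherwise let $V_j$ be the last one that it contains, so that $\tau(\xi)=\nu+j$. Then $x$ is in the closure of a child of $V_j$ other than $V_{j+1}$, and hence $c(V_j)\in[x,c]$. By \eqref{eq:mono} and Lemma \ref{lem:piece}(ii),
\[
\lambda r(V_j)\leq d(x,c)\leq\diam V_j.
\]
Now \eqref{eq:dist} follows from Lemma \ref{lem:piece}(iii) and \eqref{eq:size}.

The same estimate holds for $y$ and $\xi'$. Put $t=\min\{\tau(\xi),\tau(\xi')\}$. If $t=\infty$, then $x=y=c$. Otherwise, since $c\in[x,y]$, we obtain from \eqref{eq:mono}, \eqref{eq:dist}, and \eqref{eq:size} that
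\[
d(x,y)\simeq d(x,c)+d(c,y)\simeq\lambda^t\diam U\simeq\Delta(wis^{(t)}).
\]
As $wis^{(t)}$ is the prefix of $\omega$ of length $m(\omega,\omega')$, this proves (C2).

Finally, let $T$ be uniformly $n$-branching with constant $D$, and take $\lambda=1/(8CD)$. In Lemma \ref{lem:safe}, choose points of $[a,b]$ at distances $r/4$ and $3r/4$ from $a$. The arc between them contains a point of height at least $r/(2D)$. By \eqref{eq:mono} and \eqref{eq:high}, this point satisfies the conclusion of that lemma, and we use it in the cutting rule. Then every cut point, tall or not, has $H(c(U))\gtrsim r(U)$. So it has $n$ branches, all of diameter $\gtrsim\diam U$. Hence every piece has $n$ children, and \eqref{eq:pad} holds with $\nu=0$ for all of them. With this choice, $\Omega=A_n^\N$.
\end{proof}

\section{The Vicsek fractal}\label{sec:Vicsek}

The next statement is proved in \cite[Section 7]{CGIV}. We give a shorter argument, which compares $\V$ with finite subtrees.

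\begin{prop}\label{prop:Vicsek}
The tree $\V$ lies in $\QCT(4)$ and is uniformly $4$-branching.
\end{prop}

\begin{proof}
By (F3), $\V$ is a quasiconformal tree. Consider the $5^k$ images of the square $[-1,1]^2$ under $k$-fold compositions of the maps \eqref{eq:Vicsek}. Let $Z_k$ be the set of their centers, let $J_k$ be the union of their diagonals, and put $\delta_k=3^{1-k}$. Since $J_0\subset J_1$, the sets $J_k$ increase and lie in $\V$, and they are connected by induction. The centers lie in the lattice $2\cdot3^{-k}(1+\ii)\mathbb Z[\ii]$, so the squares meet only at corners, and at most two at a time. Hence $J_k$ is a finite subtree whose set of branch points is $Z_k$. Each of these has valence $4$ in $J_k$, and so has four branches in $\V$ of diameter at least $3^{-k}$. The components of $J_k\setminus Z_k$ have diameter less than $\delta_k$. Every point of $\V$ is joined to $Z_k$ by an arc inside one of the squares, and such an arc also has diameter less than $\delta_k$.

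A branch at $p$ of diameter greater than $2\delta_k$ contains a point farther than $\delta_k$ from $p$, and so it meets $J_k$. It follows that all valences are at most $4$, and that $p\in Z_k$ whenever $H(p)>2\delta_k$. For a branch point $p$, the least such $k$ satisfies $3^{-k}\simeq H(p)$. So $p$ has four branches, each of diameter $\gtrsim H(p)$. Any other point $q$ with $H(q)\geq H(p)$ also lies in $Z_k$, so $|p-q|\geq3^{-k}\gtrsim H(p)$. This gives \eqref{eq:sep}.

Given $x\neq y$ in $\V$, take the least $k$ with $4\delta_k\leq|x-y|$. Join $x$ and $y$ to points $x',y'\in Z_k$ by arcs of diameter less than $\delta_k$. The arc $[x',y']\subset J_k$ contains a point equidistant from $x$ and $y$, and within $\delta_k$ of that point it contains some $p\in Z_k$. Then $p$ is at distance at least $\delta_k$ from both $x$ and $y$. Since $[x',y']\subset[x',x]\cup[x,y]\cup[y,y']$, we conclude that $p\in[x,y]$. Moreover, $H(p)\geq3^{-k}\gtrsim|x-y|$.
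\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unif}}\label{sec:final}

Fix $\epsilon>0$, and let $\T^n$ be the trees of Proposition \ref{prop:model}. They are nested, geodesic, self-similar, and Ahlfors regular, and they satisfy Theorem \ref{thm:main}(ii).

The tree $\T^n$ lies in $\QCT(n)$ and has a coding by $A_n^\N$. By Proposition \ref{prop:coding} and Lemma \ref{lem:transfer}, every $T\in\QCT(n)$ embeds quasisymmetrically into $\T^n$, and the embedding can be taken onto if $T$ is uniformly $n$-branching. This proves Theorem \ref{thm:main}(iii) and Theorem \ref{thm:unif}.

For Theorem \ref{thm:main}(i), Proposition \ref{prop:model} provides the planar models and identifies $\T^2$. Theorem \ref{thm:unif} and Proposition \ref{prop:Vicsek} show that $\V$ is quasisymmetric to $\T^4$. For the CSST, let $R$ be the convex hull of $1$, $\ii$, $-1$, and $(1-\ii)/2$, as in \cite{BT21}. Its images under the maps \eqref{eq:CSST} are the convex hulls of
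\[
\bigl\{0,\tfrac{-1+\ii}2,-1,\tfrac{-1-\ii}4\bigr\},\qquad
\bigl\{0,\tfrac{1-\ii}2,1,\tfrac{3+\ii}4\bigr\},\qquad
\bigl\{0,\tfrac{1+\ii}2,\ii,\tfrac{-1+3\ii}4\bigr\}.
\]
They are contained in $R$, and they lie in the sectors with arguments in $[\frac{3\pi}4,\frac{5\pi}4]$, $[-\frac\pi4,\frac\pi8]$, and $[\frac\pi4,\frac{5\pi}8]$, respectively. So \eqref{eq:IFS} holds, and the CSST has a coding by $A_3^\N$ by Lemma \ref{lem:planar}. By Lemma \ref{lem:transfer}, it is quasisymmetric to $\T^3$. \qed

\end{document}
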